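# The Cannone–Meyer–Planchon theorem for incompressible fluids with bounded density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inhomogeneous incompressible Navier–Stokes equations in dimensions $d=2,3$ with a merely bounded density. We prove global existence and uniqueness when the initial momentum is small in $\dot B^{-1+d/p}_{p,\infty}$, or in a larger Besov–Morrey space, for every $d<p<\infty$. Uniqueness was known only for $p<2d$. The density need not be close to a constant: for small velocities in $L^{d,\infty}$ we allow every density ratio if $d=2$, and every ratio below $5+2\sqrt6$ if $d=3$. We also show that the Koch–Tataru estimate fails at $p=\infty$, and that our bound on the relative oscillation of the density is optimal up to a factor $\frac\pi2\sqrt{d-1}$.

## 1. Introduction

We consider, in $\mathbb R^d$ with $d\in\{2,3\}$,
$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)-\Delta u+\nabla\Pi=0,\qquad \operatorname{div}u=0. \tag{1.1}
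$$
Here $\operatorname{div}(b\otimes z)=\sum_j\partial_j(b_jz)$. The initial density is measurable, with $0<\rho_-\le\rho_0\le\rho_+$. After rescaling $\rho$, $u$ and $t$, we may assume
$$
|\rho_0-1|\le\kappa,\qquad \kappa=\frac{\rho_+-\rho_-}{\rho_++\rho_-}.
$$
The system is invariant under $(\rho^\tau,u^\tau)(t,x)=(\rho,\sqrt\tau\,u)(\tau t,\sqrt\tau x)$.

### 1.1 Previous results

For constant density, small data give a unique global solution in $L^d$ (Kato [14]), in $\dot B^{-1+d/p}_{p,\infty}$ for all $p<\infty$ (Cannone–Meyer–Planchon [2]), in Besov–Morrey spaces (Kozono–Yamazaki [18]), and in $BMO^{-1}$ (Koch–Tataru [16]). For discontinuous densities, the best results I know are the following.

*Density close to a constant.* Danchin and Mucha [5] proved well-posedness for $u_0\in\dot B^{-1+d/p}_{p,1}$, $p<2d$, when $\rho_0-1$ is a small multiplier of that space. For $\rho_0-1$ small in $L^\infty$ and $p<d$, see Huang–Paicu–Zhang [13] and Danchin–Wang [7]. The strongest result is due to Hao, Shao, Wei, Zhang and Zhang [10]. They take $d=3$, $\rho_0-1$ small in $L^\infty$, and the momentum $\rho_0u_0$ small in $\dot B^{-1+3/p}_{p,\infty}$. They prove existence for $3<p<\infty$, but uniqueness only for $3<p<6$.

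*Large density variations.* Here the known critical results are $L^2$-based. They cover $u_0\in L^2(\mathbb R^2)$ [9], and small $u_0$ in $\dot B^{1/2}_{2,1}$, $\dot H^{1/2}$ or $\dot B^{1/2}_{2,\infty}$ on $\mathbb R^3$ [20, 7, 9, 1, 10].

*The endpoint.* Danchin and Vasilyev [6] raised the question of solvability for $u_0\in BMO^{-1}$ and a density with no regularity, and proved existence in a subspace. The recent work [12] treats velocities in $VMO^{-1}$ with a differentiable density.

### 1.2 New results

Fix $d<p<\infty$ and put $\beta=d/p\in(0,1)$. Define
$$
\|f\|_{M^p}=\sup_{x,r}r^{\beta-d/2}\|f\|_{L^2(B(x,r))},\qquad [m]_T=\sup_{0<t<T}t^{(1-\beta)/2}\|e^{t\Delta}m\|_{M^p}.
$$
Then $[\cdot]_\infty$ is a critical Besov–Morrey norm, and
$$
\|m\|_{BMO^{-1}}\lesssim[m]_\infty\lesssim\|m\|_{\dot B^{-1+d/p}_{p,\infty}}.
$$
For velocities we use two scale-invariant quantities. In the second, $I=(\frac12,1)$ and $B$ ranges over unit balls:
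$$
\|u\|_{X_T}=\operatorname*{ess\,sup}_{0<t<T}\Big(t^{1/2}\|u(t)\|_{L^\infty}+t^{(1-\beta)/2}\|u(t)\|_{M^p}\Big),
$$
$$
\|u\|_{Y_T}=\sup_{0<\tau<T}\sup_B\Big(\|\nabla u^\tau\|_{L^\infty(I;L^2(B))\cap L^2(I;L^\infty(B))}+\|(\partial_tu^\tau,\,u^\tau\cdot\nabla u^\tau)\|_{L^2(I;H^1(B))}\Big).
$$

A *solution* on $(0,T)$ with data $(\rho_0,m_0)$ is a pair $(\rho,u)$ with $|\rho-1|\le\kappa$, $\operatorname{div}u=0$ and $\|u\|_{X_{T'}}<\infty$ for all $T'<T$, such that
$$
\iint\rho(\partial_t\psi+u\cdot\nabla\psi)+\int\rho_0\psi(0)=0,
$$
$$
\iint\big(\rho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)+u\cdot\Delta\varphi\big)+\langle m_0,\varphi(0)\rangle=0
$$
for all $\psi,\varphi\in C_c^\infty([0,T)\times\mathbb R^d)$ with $\operatorname{div}\varphi=0$. For $m_0=\rho_0u_0$ this is the usual weak formulation. No derivative of $u$ is assumed to exist. We write $\mathbb P$ for the Leray projector.

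**Theorem 1.** Let $d\in\{2,3\}$, $d<p<\infty$ and
$$
0\le\kappa<\kappa_d(p):=\Big(1+\frac{d-1}{d^2}\,\frac{p^2(p-2)^2}{(p-1)^2}\Big)^{-1/2}.
$$
There are $\varepsilon,\varepsilon_1,C>0$, depending only on $d,p,\kappa$ and satisfying $C\varepsilon<\varepsilon_1$, with the following property. Let $0<T\le\infty$, $|\rho_0-1|\le\kappa$, and $m_0\in\mathcal S'$ with $[m_0]_T\le\varepsilon$.

(i) There is a solution on $(0,T)$ with
$$
\|u\|_{X_T}+\|u\|_{Y_T}+\operatorname*{ess\,sup}_{0<t<T}\,[\mathbb P(\rho u)(t)]_T\le C[m_0]_T. \tag{1.2}
$$

(ii) It is the only solution with $\limsup_{t\to0}\sqrt t\,\|u(t)\|_{L^\infty}<\varepsilon_1$.

(iii) If data satisfying these hypotheses converge to $(\rho_0,m_0)$ as distributions, then the densities converge weak-$*$ and the velocities converge in $C_{\rm loc}((0,T);L^2_{\rm loc})$.

The class in (ii) contains every solution with the usual Cannone–Meyer–Planchon bounds $t^{1/2}\|u\|_{L^\infty}+t^{(1-\beta)/2}\|u\|_{L^p}\ll1$. So Theorem 1 settles uniqueness in the remaining range $6\le p<\infty$.

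**Corollary 2.** Let $\rho_+/\rho_-$ be arbitrary if $d=2$, and less than $5+2\sqrt6\approx9.9$ if $d=3$. Let $u_0$ be divergence free and $m_0=\rho_0u_0$. For a suitable $p$, Theorem 1 applies with $T=\infty$ if $\|u_0\|_{L^{d,\infty}}$ is small, and with some $T>0$ for every $u_0\in L^d$. In the first case the solution is self-similar if $\rho_0$ and $u_0$ are homogeneous of degrees $0$ and $-1$.

In the plane this includes vorticities that are small finite measures, such as point vortices and vortex sheets, with arbitrary density jumps.

The next theorem shows that the three main hypotheses of Theorem 1 are needed.

**Theorem 3.** Let $d\in\{2,3\}$ and $d<p<\infty$.

(a) *The momentum cannot be replaced by the velocity.* For every $\eta>0$ there are smooth data with $\|\rho_0-1\|_{L^\infty}+\|u_0\|_{\dot B^{-1+d/p}_{p,1}}<\eta$ whose solution satisfies $\|u(t)\|_{\dot B^{-1}_{\infty,\infty}}>1/\eta$ at some $t<\eta$.

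(b) *The Koch–Tataru estimate fails.* Let $0<\kappa<\kappa_d(p)$ and $\rho_0=1+\kappa\cos x_1$. There are no $\eta,C'>0$ such that
$$
\sup_{t>0}\sqrt t\,\|u(t)\|_{L^\infty}\le C'\|m_0\|_{BMO^{-1}}
$$
for all divergence-free $m_0\in C_c^\infty$ with $[m_0]_\infty\le\eta$.

(c) *The oscillation of the density must be restricted.* If $\sin\frac{\pi d}{2p}<\kappa<1$, then statement (i) of Theorem 1 is false.

An elementary computation gives $\sin\frac{\pi d}{2p}\le\frac{\pi d}{2p}\le\frac\pi2\sqrt{d-1}\,\kappa_d(p)$. Hence $\kappa_d(p)$ is optimal up to the factor $\frac\pi2\sqrt{d-1}$.

I do not determine the exact threshold. In particular, $u_0\in L^3(\mathbb R^3)$ with $\rho_+/\rho_-\ge5+2\sqrt6$ is not covered. Part (b) rules out the estimate, not the existence of solutions.

### 1.3 Method

The main idea comes from Guo, Song and Yang [8]. For the compressible equations they use the momentum at low frequencies, where its divergence structure controls high–high interactions, and the velocity at high frequencies.

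Since (1.1) is scale invariant, we let the dividing frequency move with time. In the equation for the difference of two solutions, a source created at time $s$ is written in velocity form while $t\lesssim s$. For $t\gg s$ only its low frequencies survive, and we write it in momentum form. This makes the contributions of all dyadic times summable for every $p<\infty$ (Lemma 5.1).

Large density variations are handled by a Cordes-type contraction in weighted $L^2$ spaces. The constant in Lemma 2.1 is of the kind found by Koshelev [17] for elliptic systems. Estimating the difference of the densities in $H^{-1}$ follows [11, 7, 9].

In Sections 2–5, constants depend only on $d,p,\kappa$ unless stated otherwise. We write $a=\rho-1$ and $\dot u=\partial_tu+u\cdot\nabla u$.

## 2. Weighted estimates

**Lemma 2.1.** For $0<\gamma<1$, the norm of $\mathbb P$ on $L^2(|x|^{2\gamma-d}dx)$ is at most
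$$
N(\gamma)=\Big(1+\frac{(d-1)(d-2\gamma)^2}{\gamma^2(d-\gamma)^2}\Big)^{1/2}.
$$

*Proof.* The weight is in $A_2$, so the divergence-free field $\mathbb Pf$ and the gradient $f-\mathbb Pf$ lie in the weighted space. Write $x=e^s\omega$ with $|\omega|=1$. The space $L^2(S^{d-1};\mathbb C^d)$ is the orthogonal sum of:

- the line spanned by $\omega$;
- the tangential fields that are divergence free on the sphere;
- the planes spanned by $Y\omega$ and $\Lambda^{-1/2}\nabla_SY$, where $Y$ runs through an orthonormal basis of nonconstant spherical harmonics and $-\Delta_SY=\Lambda Y$, $\Lambda\ge d-1$.

The field $\mathbb Pf$ has no component of the first kind, since its flux through spheres vanishes. A gradient has no component of the second kind. So it suffices to treat one plane.

Write the corresponding component of a field as
$$
e^{-\gamma s}\big(A(s)Y\omega+B(s)\Lambda^{-1/2}\nabla_SY\big).
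$$
Its squared weighted norm is $\int(|A|^2+|B|^2)\,ds$. A divergence-free field satisfies $A'+(d-1-\gamma)A=\sqrt\Lambda B$, and a gradient satisfies $B'+(1-\gamma)B=\sqrt\Lambda A$.

Take the Fourier transform in $s$, with dual variable $\sigma$, and put $\lambda=1-\gamma+i\sigma$. Then $\mathbb P$ becomes the projection of $\mathbb C^2$ onto $e=(\sqrt\Lambda,\lambda+d-2)$ along $g=(\lambda,\sqrt\Lambda)$. Its squared norm is
$$
1+\frac{|\langle e,g\rangle|^2}{|\det(e,g)|^2}=1+\frac{\Lambda(d-2\gamma)^2}{|\Lambda-\lambda(\lambda+d-2)|^2}.
$$
Let $c=(1-\gamma)(d-1-\gamma)\in(0,d-1)$. The determinant has real part $\Lambda-c+\sigma^2$. The function $\Lambda/(\Lambda-c)^2$ decreases for $\Lambda>c$, and $d-1-c=\gamma(d-\gamma)$. The bound follows. ∎

Note that $N(\beta)=1/\kappa_d(p)$. Fix $\gamma<\beta$ with $\kappa N(\gamma)<1$. Let $W=\phi_0*|x|^{2\gamma-d}$, where $0\le\phi_0\in C_c^\infty$ and $\int\phi_0=1$. Then $W\simeq(1+|x|)^{2\gamma-d}$ and $|\nabla^kW|\le C_kW$. Fix $K>\max(1,C_1)$ so large that
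$$
\frac{\kappa N(\gamma)}{1-C_1/K}<1. \tag{2.1}
$$

A *weight* is a function $w=W((\cdot-x_0)/R)$ with centre $x_0$ and radius $R\ge K$. For $k\in\mathbb Z$ put $\|f\|_{H^k_w}=\|\sqrt wf\|_{H^k}$, and let $L^2_w=H^0_w$.

All bounds below are uniform in $w$. For $k\ge0$, the space $H^k_w$ consists of the functions with $k$ derivatives in $L^2_w$, and $H^{-k}_w$ consists of sums of derivatives of order at most $k$ of $L^2_w$ functions. A weight is comparable to a constant on each unit ball.

**(W1)** *$\mathbb P$ has norm at most $N(\gamma)$ on $L^2_w$ and is bounded on each $H^k_w$. On these spaces it annihilates gradients and fixes divergence-free fields.*

The norm bound follows by averaging Lemma 2.1 over translations. Boundedness on $H^k_w$ holds because $\mathbb P$ commutes with derivatives. For the last statement, a tempered field with zero divergence and curl is a polynomial, and $H^k_w$ contains no nonzero polynomial since $w\notin L^1$.

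**(W2)** $\ \|f\|_{L^2(B(x_0,R))}\lesssim\|f\|_{L^2_w}\lesssim R^{d/2-\beta}\|f\|_{M^p}$.

Sum over dyadic annuli and use $\gamma<\beta$. Together with (W1) and scaling, this shows that $\mathbb P$ is bounded on $M^p$.

**(W3)** $\ \|\nabla^ke^{t\Delta}f\|_{L^2_w}\lesssim_k t^{-k/2}\|f\|_{L^2_w}$ *for* $0<t\le R^2$.

Use Minkowski's inequality and $w(x+h)\lesssim(1+|h|/R)^dw(x)$.

We extend functions of time by zero to $t<0$ and set
$$
\mathcal Df=\int_0^te^{(t-s)\Delta}f(s)\,ds,\qquad \mathcal T=\partial_t\mathcal D=\mathrm{Id}+\Delta\mathcal D.
$$

**(W4)** *On $(0,\tau)$ with $\tau\le4$, $\mathcal D$ is bounded from $L^2H^{k-2}_w$ to $L^2H^k_w$ for $k=0,2$. If $\tau\le1$, then $\mathcal T$ has norm at most $(1-C_1/K)^{-1}$ on $L^2L^2_w$.*

The first statement is standard parabolic regularity, since conjugation by $\sqrt w$ adds only lower-order terms with uniformly smooth coefficients.

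For the second, take $f\in C_c^\infty$ and $y=\mathcal Df$. Put
$$
G=\|f\|_{L^2L^2_w}+\tfrac{C_1}K\|\nabla y\|_{L^2L^2_w},\qquad A(t)=\|\partial_ty\|_{L^2(0,t;L^2_w)}.
$$
Multiplying the heat equation by $w\partial_ty$ gives $A(t)^2+\frac12\|\nabla y(t)\|^2_{L^2_w}\le GA(t)$. Hence $A(t)\le G$ and $\|\nabla y(t)\|_{L^2_w}\le G$. It follows that $G\le\|f\|_{L^2L^2_w}+\frac{C_1}KG$, which proves the claim.

By (2.1), (W1) and (W4), for every measurable $a(t,x)$ with $|a|\le\kappa$,
$$
\|\mathcal T\mathbb Pa\|,\ \|\mathbb Pa\mathcal T\|\le\frac{\kappa N(\gamma)}{1-C_1/K}<1\quad\text{on }L^2(0,\tau;L^2_w),\ \tau\le1. \tag{2.2}
$$

Finally, let $z\in L^2L^2_w$ be divergence free, and let $f$ be a finite sum of space-time derivatives of elements of $L^1L^2_w$. Suppose $\partial_t(\rho z)-\Delta z-f$ vanishes on divergence-free test fields. Applying $\mathbb P$ and solving the heat equation gives the *momentum formulation*
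$$
z+\mathcal T\mathbb P(az)=\mathcal D\mathbb Pf. \tag{2.3}
$$
An initial momentum $m\in L^2_w$ is a term $\delta_{t=0}\,m$ in $f$, and it contributes $e^{t\Delta}\mathbb Pm$.

## 3. Two linear estimates

For $\theta>0$ put
$$
\|z\|_{(\theta)}=\sup_{0<\tau\le1}\tau^{-\theta}\|z\|_{L^2(0,\tau;L^2_w)},\qquad E(\theta)=\int_0^1(1-\sigma)^{-1/2}\sigma^{\theta-1}\,d\sigma.
$$
Note that $E(\theta)\to0$ as $\theta\to\infty$.

**Lemma 3.1 (momentum form).** Suppose that on $(0,1)$ we have $|a|\le\kappa$, $\sqrt t\,|b|\le A$, $\|z\|_{(\theta)}<\infty$ and
$$
z+\mathcal T\mathbb P(az)=h-\mathcal D\mathbb P\operatorname{div}(\rho b\otimes z).
$$
Then $\|z\|_{(\theta)}\le C_*\|h\|_{(\theta)}+C_*AE(\theta)\|z\|_{(\theta)}$, with $C_*$ independent of $\theta$.

*Proof.* By (W3), the last term has $L^2_w$ norm at time $t$ at most
$$
CA\int_0^1(1-\sigma)^{-1/2}\sigma^{-1/2}\|z(\sigma t)\|_{L^2_w}\,d\sigma.
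$$
The $L^2(0,\tau)$ norm of $t\mapsto\|z(\sigma t)\|_{L^2_w}$ is at most $\sigma^{\theta-1/2}\tau^\theta\|z\|_{(\theta)}$. Now apply (2.2) on $(0,\tau)$. ∎

**Lemma 3.2 (velocity form).** There is $c_0>0$ such that the following holds. Let $\rho,b$ be smooth with bounded derivatives on $[t_0,1]\times\mathbb R^d$, where $t_0\ge0$. Assume $|a|\le\kappa$, $|b|\le c_0$ and $\partial_t\rho+\operatorname{div}(\rho b)=0$. Let $z\in C^1([t_0,1];H^\infty)$ be divergence free, with $z(t_0)=0$ and
$$
\mathbb P\big[\rho(\partial_tz+b\cdot\nabla z)\big]-\Delta z=\mathbb Pf. \tag{3.1}
$$
Then, on $(t_0,1)$,
$$
\|\partial_tz\|_{L^2L^2_w}+\|z\|_{L^2H^2_w}+\|z\|_{L^\infty H^1_w}\lesssim\|f\|_{L^2L^2_w},\qquad \|z\|_{L^2H^1_w}\lesssim\|f\|_{L^2H^{-1}_w}.
$$

*Proof.* Translate $t_0$ to $0$, and take $c_0$ small. By (2.2), (W4) and a Neumann series, for every $f\in L^2H^{-2}_w$ the equation
$$
z+\mathcal T\mathbb P(az)+\mathcal D\mathbb P\operatorname{div}(\rho b\otimes z)=\mathcal D\mathbb Pf \tag{3.2}
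$$
has a unique solution $Sf\in L^2L^2_w$, and $S$ is bounded.

If $f\in L^2L^2_w$, we can likewise solve
$$
g+\mathbb P(a\mathcal Tg)+\mathbb P(\rho b\cdot\nabla\mathcal Dg)=\mathbb Pf
$$
in $L^2L^2_w$. Then $\mathcal Dg$ solves (3.1). It satisfies the first estimate by (W4) and the usual trace inequality.

By the continuity equation, $\rho(\partial_tz+b\cdot\nabla z)=\partial_t(\rho z)+\operatorname{div}(\rho b\otimes z)$. So both $\mathcal Dg$ and the given $z$ solve (3.2), and both equal $Sf$.

Thus $S:L^2H^{k-2}_w\to L^2H^k_w$ is bounded for $k=0$ and $k=2$. Interpolation gives $k=1$. ∎

## 4. Existence

By a *smooth solution* we mean one with $\rho-1,u,\nabla\Pi\in C^\infty_tH^\infty_x$.

**Proposition 4.1.** There is $\varepsilon_1>0$, with $C_*\varepsilon_1E(\beta/2)\le\frac14$, such that the following holds. Let $(\rho,u)$ be a smooth solution on $[0,T]$ with $|a|\le\kappa$ and $\mathbb P(\rho u)(0)=\mathbb Pm_0$, where $m_0\in L^2$. Suppose $\sqrt t\,|u|\le\varepsilon_1$ and $\delta:=[m_0]_T\le\varepsilon_1$. Then (1.2) holds.

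*Proof.* For the $X_T$ and $Y_T$ bounds, scaling lets us assume $T\ge1$ and work on $(0,1]$. For $k=1,2,3$, let $\chi_k(t)$ be smooth, equal to $0$ for $t\le k/8$ and to $1$ for $t\ge(k+1)/8$. We take $3\varepsilon_1\le c_0$.

*Step 1: the momentum estimate.* Apply Lemma 3.1 with $z=b=u$, $\theta=\beta/2$ and $h=e^{t\Delta}\mathbb Pm_0$. The norm $\|u\|_{(\beta/2)}$ is finite since $u\in L^\infty L^2$. By (W1) and (W2), for every weight,
$$
\|u\|_{L^2(0,1;L^2_w)}\lesssim\delta R^{d/2-\beta}.
$$

*Step 2: two space derivatives.* Apply Lemma 3.2 on $[\frac18,1]$ to $z=\chi_1u$, with $b=u$ and $f=\rho\chi_1'u$. On $[\frac14,1]$ we obtain
$$
\|\partial_tu\|_{L^2L^2_w}+\|u\|_{L^2H^2_w}+\|u\|_{L^\infty H^1_w}\lesssim\delta R^{d/2-\beta}. \tag{4.1}
$$
In particular $\|\nabla u(t)\|_{L^2(B)}\lesssim\delta$ for every unit ball $B$ and $t\in[\frac14,1]$.

*Step 3: the time derivative.* Take $R=K$. The field $y=\partial_tu$ solves (3.1) with $b=u$ and
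$$
f=-\partial_t\rho\,\dot u-\rho y\cdot\nabla u=\operatorname{div}(\rho u\otimes\dot u)-\rho u\cdot\nabla\dot u-\rho y\cdot\nabla u.
$$
On each unit ball we use $H^1\subset L^4$ and the Gagliardo–Nirenberg inequality $\|\nabla u\|_{L^4}^2\lesssim\|u\|_{L^\infty}\|u\|_{H^2}$. Summing over a covering gives, for $t\in[\frac14,1]$,
$$
\|f\|_{H^{-1}_w}\lesssim\varepsilon_1\|\dot u\|_{H^1_w}+\delta\|y\|_{H^1_w},\qquad \|u\cdot\nabla u\|_{H^1_w}\lesssim\varepsilon_1\|u\|_{H^2_w}.
$$
The second estimate of Lemma 3.2, applied to $\chi_2y$, and (4.1) now give
$$
\|\chi_2y\|_{L^2H^1_w}\le C\delta+C\varepsilon_1\|\chi_2y\|_{L^2H^1_w}.
$$
For small $\varepsilon_1$ we conclude that
$$
\|(\partial_tu,\,u\cdot\nabla u)\|_{L^2(3/8,1;H^1_w)}\lesssim\delta. \tag{4.2}
$$

*Step 4: pointwise bounds.* Let $B$ be the unit ball with the same centre as $w$. We have
$$
\Delta u=\mathbb P(1_{4B}\rho\dot u)+\mathbb P(1_{(4B)^c}\rho\dot u).
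$$
The first term is bounded in $L^6$ by $C\|\dot u\|_{H^1_w}$. The second is harmonic in $4B$ and bounded in $L^2_w$ by $C\|\dot u\|_{L^2_w}$. Interior elliptic estimates and (4.2) give
$$
\|u\|_{L^2(3/8,1;W^{2,6}(2B))}+\|\partial_tu\|_{L^2(3/8,1;L^6(2B))}\lesssim\delta.
$$
This bounds $\nabla u$ in $L^2(I;L^\infty(B))$ and completes the $Y_T$ estimate.

Let $\zeta\in C_c^\infty(2B)$ equal $1$ on $B$. Then $(\partial_t-\Delta)(\chi_3\zeta u)$ is $O(\delta)$ in $L^2L^6$. Since $\|e^{t\Delta}\|_{L^6\to L^\infty}\lesssim t^{-d/12}\in L^2(0,1)$, we get $\|u(1)\|_{L^\infty}\lesssim\delta$.

This controls the Morrey norm of $u(1)$ on balls of radius at most $K$, and (4.1) controls it on larger balls. Hence $\|u\|_{X_T}\lesssim\delta$.

*Step 5: the momentum norm.* Return to the original scale and put
$$
v(t)=\mathbb P(\rho u)(t)=\mathbb Pm_0+\int_0^t\big(\Delta u-\mathbb P\operatorname{div}(\rho u\otimes u)\big).
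$$
For $s\le t$, the first expression gives $\|e^{s\Delta}v(t)\|_{M^p}\lesssim\delta t^{(\beta-1)/2}$. For $t\le s<T$, the second gives
$$
\|e^{s\Delta}v(t)\|_{M^p}\lesssim\delta\big(s^{(\beta-1)/2}+s^{-1}t^{(1+\beta)/2}+s^{-1/2}t^{\beta/2}\big).
$$
Both bounds are $O(\delta s^{(\beta-1)/2})$. ∎

**Proof of Theorem 1(i).** We may assume $m_0\ne0$. Choose finite $T_n\uparrow T$. Choose $\rho_0^n\to\rho_0$ weak-$*$, with $\rho_0^n-1\in C_c^\infty$ and $|\rho_0^n-1|\le\kappa$.

Let $f_n=e^{\Delta/n}m_0$ and $\zeta_L=\zeta(\cdot/L)$, where $\zeta\in C_c^\infty$, $0\le\zeta\le1$ and $\zeta=1$ near $0$. Then
$$
\|e^{t\Delta}(\zeta_Lf_n)-\zeta_Le^{t\Delta}f_n\|_{M^p}\lesssim\sqrt t\,L^{-1}\|f_n\|_{M^p}.
$$
So, if $L_n\to\infty$ fast enough, the fields $m^n=\zeta_{L_n}f_n\in C_c^\infty$ converge to $m_0$ as distributions and satisfy $[m^n]_{T_n}\le2[m_0]_T$. By Lax–Milgram and elliptic regularity, there is $\nabla q_n\in H^\infty$ such that $u_0^n=(m^n-\nabla q_n)/\rho_0^n$ is divergence free.

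We use the classical local theory [4, 15]: such data have a maximal smooth solution $(\rho^n,u^n)$, which continues as long as $\|u^n\|_{H^1}$ stays bounded. Transport preserves $|\rho^n-1|\le\kappa$, and the energy is nonincreasing. Testing with $\partial_tu^n$ gives
$$
\tfrac d{dt}\|\nabla u^n\|_{L^2}^2\lesssim\|u^n\|_{L^\infty}^2\|\nabla u^n\|_{L^2}^2.
$$
So the solution continues as long as $u^n$ stays bounded.

The function $\sqrt t\,\|u^n(t)\|_{L^\infty}$ is continuous and vanishes at $0$. While it is at most $\varepsilon_1$ and $t\le T_n$, Proposition 4.1 bounds it by $2C\varepsilon$, which is less than $\varepsilon_1/2$ for small $\varepsilon$. Hence the solution exists on $[0,T_n]$ and satisfies (1.2) there, uniformly in $n$.

The $u^n$ are bounded in $H^1_{\rm loc}((0,T);H^1_{\rm loc})$, and $\int_0^\tau\int_{B(0,r)}|u^n|^2\le C_r\tau^\beta$. A subsequence therefore converges in $C_{\rm loc}((0,T);L^2_{\rm loc})$ and in $L^2_{\rm loc}([0,T)\times\mathbb R^d)$, while $\rho^n$ converges weak-$*$. This suffices to pass to the limit in the weak formulation.

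Also $\mathbb P(\rho^nu^n)\rightharpoonup\mathbb P(\rho u)$ in $L^2(0,T';L^2_w)$ for each $T'<T$. So (1.2) follows by weak lower semicontinuity. ∎

## 5. Uniqueness

Let $(\rho,u)$ be the solution just constructed, and now put $\delta=\|u\|_{X_T}+\|u\|_{Y_T}\le C\varepsilon$. Let $(\tilde\rho,\tilde u)$ be any solution with the same data. Set
$$
z=\tilde u-u,\qquad \mu=\tilde\rho-\rho,\qquad j=\tilde\rho\tilde u-\rho u=\tilde\rho z+\mu u.
$$
Then $\partial_t\mu+\operatorname{div}j=0$ and $\mu(0)=0$. We use the weak-$*$ continuous representative of $\mu$.

Since $\tilde\rho\tilde u\otimes\tilde u-\rho u\otimes u=\tilde\rho\tilde u\otimes z+j\otimes u$, formula (2.3) gives
$$
z+\mathcal T\mathbb P(\tilde az)=-\mathbb PG[u]-\mathcal D\mathbb P\operatorname{div}(\tilde\rho\tilde u\otimes z), \tag{5.1}
$$
where
$$
G[v]=\mathcal T(\mu v)+\mathcal D\operatorname{div}(j\otimes v).
$$
The use of (2.3) is justified by the $X_{T'}$ bounds: $z$ and $\mu u$ are in $L^2L^2_w$, and the quadratic terms are in $L^1L^2_w$.

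Fix $\chi\in C_c^\infty(\frac12,2)$ with $\sum_{k\ge0}\chi(2^kt)=1$ on $(0,1]$.

**Lemma 5.1.** Let $\delta$ be small. Let $1\le L<T$ and $L'=\min(2,L)$, and let $w$ have radius $R\ge K\sqrt L$. Then
$$
\|G[\chi u]\|_{L^2(0,L;L^2_w)}\lesssim\delta\,(1+\log L)^{1/2}Z,\qquad Z:=\|z\|_{L^2(0,L';L^2_w)}.
$$

*Proof.* Put $J=(\frac12,L')$ and $v=\chi u$.

*Step 1: the flow of $u$.* For positive times, $u$ is bounded and lies in $L^2_{\rm loc}W^{1,\infty}_{\rm loc}$. So it has a measure-preserving flow $\Phi_{s\to t}$. Since $|u|\le\delta t^{-1/2}$, a trajectory moves by at most $2\delta\sqrt\tau$ during $(0,\tau)$.

During $(\tau/2,\tau)$, a trajectory therefore stays well inside one ball of radius $\sqrt\tau$. On that ball, $\int_{\tau/2}^\tau\|\nabla u\|_{L^\infty}\le\delta$ by the $Y_T$ bound. Gronwall's inequality on successive dyadic intervals gives
$$
|\nabla\Phi_{s\to t}|\le e^{\delta(1+\log_2(t/s))}\le2(t/s)^{1/4},\qquad0<s<t\le L'.
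$$

*Step 2: the difference of the densities.* Let $B$ be a unit ball, $\psi\in C_c^\infty(B)$ and $t\in J$. The function $\Psi(s)=\psi\circ\Phi_{s\to t}$ is supported in $2B$, is locally Lipschitz for $s>0$, and solves $\partial_s\Psi+u\cdot\nabla\Psi=0$. By Step 1,
$$
\|\nabla\Psi(s)\|_{L^2}\le2(t/s)^{1/4}\|\nabla\psi\|_{L^2}.
$$
Testing the equation for $\mu$ with $\Psi$ gives
$$
\int\mu(t)\psi=\int\mu(s_0)\Psi(s_0)+\int_{s_0}^t\!\!\int\tilde\rho z\cdot\nabla\Psi.
$$
We have $\mu(s_0)=-\operatorname{div}\int_0^{s_0}j$ and $\|j(s)\|_{L^\infty}=O(s^{-1/2})$. So the first term on the right is $O(s_0^{1/4})$. Let $s_0\to0$ and apply the Cauchy–Schwarz inequality:
$$
\Big|\int\mu(t)\psi\Big|\lesssim\|z\|_{L^2((0,L')\times2B)}\|\nabla\psi\|_{L^2}. \tag{5.2}
$$
By density, this holds for all $\psi\in H^1_0(B)$.

*Step 3: products.* Let $B_i$ be the unit balls centred at $i\in\mathbb Z^d$, with a uniformly smooth partition of unity $\zeta_i$. Put $Z_i=\|z\|_{L^2((0,L')\times2B_i)}$, so that $\sum_iw(i)Z_i^2\lesssim Z^2$.

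Since $d\le3$, we have $\|g\varphi\|_{H^1(B_i)}\lesssim\|g\|_{H^1(B_i)}\|\varphi\|_{H^2(B_i)}$. Apply (5.2) to $\psi=\zeta_i\sqrt w\,g(t)\varphi$, with $\varphi\in H^2$, and sum over $i$. This gives
$$
\|\mu g(t)\|^2_{H^{-2}_w}\lesssim\sum_iw(i)Z_i^2\|g(t)\|^2_{H^1(B_i)}.
$$
Integrating in time,
$$
\|\mu g\|_{L^2(J;H^{-2}_w)}\lesssim Z\sup_i\|g\|_{L^2(J;H^1(B_i))}. \tag{5.3}
$$
Similarly, $H^2(B_i)\subset L^\infty(B_i)$ gives
$$
\|\tilde\rho z\cdot\nabla v\|_{L^2(J;H^{-2}_w)}\lesssim Z\sup_i\|\nabla v\|_{L^\infty(J;L^2(B_i))}\lesssim\delta Z. \tag{5.4}
$$

*Step 4: for $t\le4$, use the velocity form.* The field $v$ is locally $H^1$ in space-time, and $\partial_t\mu+\operatorname{div}j=0$. Hence
$$
\partial_t(\mu v)+\operatorname{div}(j\otimes v)=\mu(\chi\dot u+\chi'u)+\tilde\rho z\cdot\nabla v.
$$
By (5.3) and (5.4), the right side is $O(\delta Z)$ in $L^2H^{-2}_w$. So (W4) gives
$$
\|G[v]\|_{L^2(0,\min(4,L);L^2_w)}\lesssim\delta Z.
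$$

*Step 5: for $4\le t\le L$, use the momentum form.* Here $v(t)=0$, so
$$
G[v](t)=\int_J\Big(\Delta e^{(t-s)\Delta}(\mu v)+e^{(t-s)\Delta}\operatorname{div}\big(\mu\,u\otimes v+\tilde\rho z\otimes v\big)\Big)ds.
$$
By (5.3) and $|v|\lesssim\delta$, each of $\mu v$, $\mu\,u\otimes v$ and $\tilde\rho z\otimes v$ is $O(\delta Z)$ in $L^2(J;H^{-2}_w)$. Every term carries at least one derivative on the heat kernel, and $2\le t/2\le t-s\le R^2$. By (W3),
$$
\|G[v](t)\|_{L^2_w}\lesssim\delta Z\,t^{-1/2}.
$$
Taking the $L^2(4,L)$ norm finishes the proof. ∎

**Proof of Theorem 1(ii).** Let $T'<T$, and rescale so that $T'=1$. Fix a weight $w$ and $\tau\le1$. On $(0,\tau)$, write $u=\sum_{k\ge0}\chi(2^kt/\tau)u$. The corresponding series for $G[u]$ converges as a distribution, by dominated convergence.

To the $k$-th term apply Lemma 5.1, after rescaling the time $2^{-k}\tau$ to $1$. Then $L=2^k$, and the rescaled weight has radius at least $K\sqrt L$. Since $G$ and $z$ scale in the same way,
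$$
\|G[u]\|_{L^2(0,\tau;L^2_w)}\lesssim\delta\sum_{k\ge0}(1+k)^{1/2}\min(1,2^{1-k})^\theta\,\tau^\theta\|z\|_{(\theta)}.
$$
The sum is bounded uniformly for $\theta\ge\beta/2$.

Let $A=\operatorname*{ess\,sup}_{t<1}\sqrt t\,\|\tilde u(t)\|_{L^\infty}$. For small $\varepsilon$, (5.1) and Lemma 3.1 give
$$
\|z\|_{(\theta)}\le\big(\tfrac14+C_*AE(\theta)\big)\|z\|_{(\theta)} \tag{5.5}
$$
whenever $\theta\ge\beta/2$ and $\|z\|_{(\theta)}<\infty$.

First choose $T'$ so small that $A\le\varepsilon_1$, and take $\theta=\beta/2$. The norm $\|z\|_{(\beta/2)}$ is finite by (W2), so (5.5) gives $z=0$ near $t=0$.

Now let $T'<T$ be arbitrary. Then $A$ is finite, and $\|z\|_{(\theta)}$ is finite for every $\theta$ because $z$ vanishes near $t=0$. Choosing $\theta$ large in (5.5) gives $z=0$ on $(0,T')$. Finally $\mu=0$, by (5.2) and scaling. ∎

**Proof of Theorem 1(iii).** The compactness argument of Section 4 applies to the sequence of solutions. By (ii), all its limit points equal $(\rho,u)$. ∎

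**Proof of Corollary 2.** As $p\downarrow d$, we have $\kappa_2(p)\to1$ and $\kappa_3(p)\to\sqrt{2/3}$. The condition $\kappa<\sqrt{2/3}$ is equivalent to $\rho_+/\rho_-<5+2\sqrt6$. So $\kappa<\kappa_d(p)$ for some $p>d$.

The $L^{d,\infty}\to L^p$ heat estimate gives $[\rho_0u_0]_\infty\lesssim\|u_0\|_{L^{d,\infty}}$. If $u_0\in L^d$, approximating $\rho_0u_0$ by test functions gives $[\rho_0u_0]_T\to0$ as $T\to0$. Self-similarity follows from uniqueness. ∎

## 6. Proof of Theorem 3

Write $\nabla^\perp=e_2\partial_1-e_1\partial_2$.

### Part (a)

The mechanism is a high–high interaction, like the one behind the compressible ill-posedness result [3]. Fix $0<\kappa<\min(\eta/2,\kappa_d(p))$. Fix $\phi\in C_c^\infty$ with $\|\mathbb P(\phi e_2)\|_{\dot B^{-1}_{\infty,\infty}}>1/\eta$. Put
$$
\rho_0^n=1+\kappa\cos nx_1,\qquad u_0^n=\frac2{\kappa n}\nabla^\perp(\phi\sin nx_1).
$$
The fields $u_0^n$ are bounded in $L^p$ and are $O(1/n)$ in $\dot W^{-1,p}$. By interpolation, they tend to zero in $\dot B^{-1+d/p}_{p,1}$.

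The momenta $\rho_0^nu_0^n$ are bounded in $L^p$ and converge weakly to $\phi e_2$. So Theorem 1 applies on a common short interval. By (ii) and (iii), $u^n(t)\to U(t)$ in $\mathcal S'$ for small $t>0$, where $U$ is the smooth constant-density solution with $U(0)=\mathbb P(\phi e_2)$.

The $\dot B^{-1}_{\infty,\infty}$ norm is lower semicontinuous on $\mathcal S'$. Hence $\|u^n(t)\|_{\dot B^{-1}_{\infty,\infty}}>1/\eta$ if we take $t$ small and then $n$ large. ∎

### A homogenized equation

For (b) and (c), suppose that statement (i) of Theorem 1 holds with $T=\infty$ for some $\kappa\in(0,1)$.

*Linearization.* Fix $\rho_0$ with $|\rho_0-1|\le\kappa$, and $m$ with $[m]_\infty<\infty$. Let $(\rho_\lambda,u_\lambda)$ be solutions with data $(\rho_0,\lambda m)$ that satisfy (1.2).

As $\lambda\to0$, we have $\rho_\lambda\to\rho_0$ weak-$*$. By the compactness argument of Section 4, a subsequence of $u_\lambda/\lambda$ converges in $L^2_{\rm loc}$ to some $z$. The field $z$ solves the linearized problem, and $\|z\|_{X_\infty}\le C[m]_\infty$.

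Therefore $U=\int_0^\infty e^{-t}z\,dt$ is divergence free and satisfies
$$
\rho_0U-\Delta U+\nabla\pi=m,\qquad \|U\|_{M^p}\lesssim[m]_\infty. \tag{6.1}
$$
If the estimate in (b) holds and $m\in C_c^\infty$ is divergence free, then also $\|U\|_{L^\infty}\lesssim\|m\|_{BMO^{-1}}$.

*Homogenization.* Let $\Omega$ be open and $\varrho(s)=1+\kappa\cos s$. Put $\rho_n(y)=\varrho(ny_1)$ on $\Omega$. Off $\Omega$, let $\rho_n$ equal a fixed function $\rho_*$ with $|\rho_*-1|\le\kappa$. Let $\phi$ be smooth and supported in $\Omega$, with $\phi,\nabla\phi\in M^p$.

Apply (6.1) with
$$
\rho_0(x)=\rho_n(x/n),\qquad m=\nabla^\perp\big(\phi(x/n)\sin x_1\big).
$$
Since $\|e^{t\Delta}m\|_{M^p}\le C_\phi n^\beta\min(1,t^{-1/2})$, we have $[m]_\infty\le C_\phi n^\beta$. So $V_n(y)=U(ny)$ is bounded in $M^p$, and
$$
\rho_nV_n-n^{-2}\Delta V_n+\nabla\pi_n=\phi\cos(ny_1)e_2+O(1/n),\qquad\operatorname{div}V_n=0. \tag{6.2}
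$$
Along a subsequence, $V_n\rightharpoonup V$ and $\rho_nV_n\rightharpoonup F$ in $L^2_{\rm loc}$, with $V,F\in M^p$. By (6.2), $\operatorname{div}V=0$ and $F=\nabla q$ for some $q$. Off $\Omega$ we have $V=F/\rho_*$.

On $\Omega$ we use Tartar's method of oscillating test functions. Let $g$ be the periodic solution of $\varrho g-g''=1$. Denote means over a period by a bar, and put $c=\overline g$ and $c'=\overline{g\cos s}$. Averaging the equation gives $c+\kappa c'=\overline{\varrho g}=1$. Since $g$ is not constant and $\overline\varrho=1$,
$$
c=\overline{\varrho g^2+(g')^2}>\overline{\varrho g^2}\ge(\overline{\varrho g})^2=1.
$$
Thus $c>1$ and $c'<0$.

Let $h$ be periodic with $h'=g-c$. For $\psi\in C_c^\infty(\Omega)$ and $i\ge2$, test (6.2) with the divergence-free field
$$
\varphi_n=n^{-1}(e_i\partial_1-e_1\partial_i)\big(\psi\,h(ny_1)\big).
$$
It satisfies $\rho_n\varphi_n-n^{-2}\Delta\varphi_n=\psi(1-c\rho_n)e_i+O(1/n)$. In the limit we get $V^i-cF^i=c'\phi\,\delta_{i2}$ on $\Omega$. Testing $\operatorname{div}V_n=0$ with $n^{-1}\psi\sin ny_1$ gives $V^1=F^1$ on $\Omega$.

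Since $\operatorname{div}V=0$, we arrive at
$$
-\operatorname{div}(\mathbf A\nabla q)=c'\partial_2\phi,\qquad\nabla q\in M^p, \tag{6.3}
$$
where $\mathbf A=\operatorname{diag}(1,c,\dots,c)$ on $\Omega$ and $\mathbf A=\rho_*^{-1}\mathrm{Id}$ elsewhere.

### Part (b)

Take $\Omega=\mathbb R^d$ and $\phi\in C_c^\infty$. Then $\rho_0=1+\kappa\cos x_1$ for every $n$, and $\|m\|_{BMO^{-1}}\lesssim\|\phi\|_{L^\infty}$. The estimate in (b) would therefore give $\|\nabla q\|_{L^\infty}\lesssim\|\phi\|_{L^\infty}$.

The space $M^p$ contains no nonzero polynomial. So, by (6.3), the map $\phi\mapsto\partial_1q$ is the Fourier multiplier
$$
-c'\,\frac{\xi_1\xi_2}{\xi_1^2+c(\xi_2^2+\dots+\xi_d^2)}.
$$
A multiplier that is bounded for the uniform norm on $C_c^\infty$ is the Fourier transform of a finite measure, and hence is continuous. This one is discontinuous at $0$, a contradiction. ∎

### Part (c)

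We use the sector coefficients of Piccinini and Spagnolo [19]. Let $\Omega=\{y_1^2+y_2^2>1\}$. Put $\rho_*=1+\kappa$ where $|y_2|<|y_1|$, and $\rho_*=1-\kappa$ elsewhere. Let $\phi(y_1,y_2)\ge0$ be a nonzero smooth radially decreasing bump, centred at $(3,0)$ and supported in the unit disc about that point.

If $d=3$, then $\phi,\nabla\phi\in M^p(\mathbb R^3)$ because $\beta<1$. Averaging $\nabla q$ over translations in $y_3$ and taking a weak limit makes it independent of $y_3$.

In both dimensions we thus have a planar solution of (6.3) with $\|\nabla q\|_{L^2(B(y,r))}\lesssim r^{1-\beta}$. By Morrey's lemma, $q\in C^{1-\beta}$. By symmetry, we may replace $q$ by its part that is odd in $y_2$.

Near infinity, $q$ is harmonic after a dilation of $y_2$, and $\nabla q\to0$. Since $q$ is odd, its Laurent expansion shows that $q\to0$. In the half-plane $y_2>0$, the source $c'\partial_2\phi$ is nonnegative and nonzero. The strong maximum principle gives $q>0$ there.

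Let $\nu=\frac2\pi\arccos\kappa$, so that $\tan^2(\nu\pi/4)=\frac{1-\kappa}{1+\kappa}$. Define $\Theta$ on $[0,\pi]$, symmetric about $\pi/2$, by
$$
\Theta(\vartheta)=\begin{cases}\sin\nu\vartheta,&0\le\vartheta\le\pi/4,\\ \tan(\nu\pi/4)\cos\nu(\vartheta-\pi/2),&\pi/4\le\vartheta\le\pi/2.\end{cases}
$$
Then $\Theta$ vanishes at the endpoints and is positive between them. Both $\Theta$ and $\Theta'/\rho_*$ are continuous, so $(\Theta'/\rho_*)'=-\nu^2\Theta/\rho_*$.

In polar coordinates, the function
$$
f(r)=\int_0^\pi q(r,\vartheta)\,\Theta(\vartheta)\,\rho_*^{-1}\,d\vartheta
$$
is therefore positive and solves $r(rf')'=\nu^2f$ on $(0,1)$. Hence it is a nonzero combination of $r^\nu$ and $r^{-\nu}$.

On the other hand $f(r)=O(r^{1-\beta})$, since $q(0)=0$. This forces $\nu\ge1-\beta$, that is, $\kappa\le\sin(\pi\beta/2)$. So statement (i) cannot hold when $\kappa>\sin\frac{\pi d}{2p}$. ∎
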